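\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\dd}{\mathfrak d}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{The cellular second fundamental theorem for quantum orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fields and the values of $q$ for which the image of the BMW algebra on orthogonal tensor space has the expected Murphy basis. For these parameters we give a basis of the kernel and show that it is a principal ideal. For $q=1$ we remove the restriction on the characteristic, and we decide when the Lehrer--Zhang element generates the kernel.
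\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Birman--Murakami--Wenzl algebra $W_r$ acts on the $r$-th tensor power of the $N$-dimensional vector representation $V$ of a quantum orthogonal or symplectic group. For $q=1$ this is the action of the Brauer algebra. A first fundamental theorem of invariant theory says that the action produces every intertwiner, and a second fundamental theorem describes its kernel.

For $q=1$, Bowman, Enyang and Goodman \cite{BEG} proved the second theorem in a cellular form. A modified Murphy basis of the Brauer algebra divides into a basis of the kernel and a lift of a cellular basis of the image, the latter indexed by pairs of permissible paths. Their theorem holds over $\ZZ$ and over all fields, except in characteristic two for orthogonal forms. They proposed the BMW algebra as a further case, and noted that for orthogonal tensor space the required $q$-analogues of the diagrammatic minors were missing.

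For generic $q$, Lehrer and Zhang \cite{LZ2} proved that the kernel is generated by one idempotent. In the symplectic case Hu \cite{Hu} established Schur--Weyl duality for every $q$, and the generic kernel is described in \cite{HX1,DHS}. In the orthogonal case, the best result we know for arbitrary $q$ is that of Rui and Song \cite{RS}, who prove that $W_r$ is isomorphic to the centralizer algebra when $r<\lfloor N/2\rfloor$.

One would like the theorem of \cite{BEG} to hold for every $q$. This is false, and we find the exact condition. For $j\ge1$ put
\[
\phi_j=\begin{cases}1+q^j& j\text{ even},\\ (1+q^j)/(1+q)& j\text{ odd},\end{cases}
\qquad\qquad
P_r=\prod_{\substack{2\le j\le \min(N,\,2r-N)\\ j\equiv N \bmod 2}}\phi_j\ \in\ \ZZ[q].
\]
Thus $P_r=P_N$ for $r\ge N$. Our results for orthogonal tensor space are as follows.

\begin{enumerate}
\item Over every commutative ring in which $q$ and $P_r$ are units, the cellular second fundamental theorem holds for $W_r$. The kernel is generated by canonical $q$-analogues of the diagrammatic minors (Theorem \ref{main}).
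\item Over a field in which $P_r=0$, the image has less than its generic dimension, so the theorem fails (Theorem \ref{converse}). Consequently $W_r$ acts faithfully if and only if $r\le N$ and $P_r\ne0$. Whenever $V$ is self-dual for Lusztig's quantum group, $W_r$ maps onto the centralizer algebra if and only if $P_r\neq0$ (Corollary \ref{fft}).
\item Over a field in which $P_N\ne0$, the kernel is a principal ideal. The middle minor generates it for all $r$ if and only if the quantum factorial $[\lfloor (N+1)/2\rfloor]!$ is nonzero (Theorem \ref{generators}).
\item The orthogonal theorem of \cite{BEG} holds in characteristic two for every form that is not alternating (Theorem \ref{chartwo}).
\end{enumerate}

At $q=1$ the middle minor is the element that Lehrer and Zhang \cite{LZ1} showed to generate the kernel in characteristic $0$ or $p>2(N+1)$. They conjectured that it does so in every odd characteristic, and this is stated as the main theorem of \cite{HX2}. By (3), the sharp condition for odd $p$ is $p>(N+1)/2$, so that statement is incorrect. Example \ref{PGL} is a short independent counterexample.

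The proof of (1) rests on a determinant formula. We attach a tangle and a basis tensor to each closed permissible path, and compute the determinant of their pairing over the generic field. The tangles are modelled on Murphy bases and on light ladders \cite{El}, and the triangularity arguments follow the pattern of \cite{BEG2,Wb}. The ratios $\phi_j/\phi_{j-2}$ in the formula also occur in the web relations of Bodish and Wu \cite{BW}, and the $\phi_j$ appear in the denominators of the antisymmetrizer of \cite{DHS}. The same argument covers the symplectic BMW algebra with no condition on $q$. That extension was anticipated in \cite{BEG}, and we need it to prove (2).

Failures of the kind in (2) are known for supergroups in positive characteristic \cite{CEKO}. In particular, the failure for $N=r=3$ and $q=-1$ in characteristic three, where $V$ is the natural module of $\mathfrak{osp}(1|2)$, appears in \cite{osp}. When $P_r=0$ we determine the kernel only if $q^2=-1$. For the other zeros of $P_r$ its description remains open.

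\medskip\noindent{\bf Outline.}
Sections \ref{s1} and \ref{s2} recall the Murphy bases and the action on tensor space. Section \ref{s3} proves the determinant formula, and Section \ref{s4} deduces (1) and (2). Sections \ref{s5} and \ref{s6} prove (3) and (4).

\section{BMW algebras and their Murphy bases}\label{s1}

\subsection{Tangles}
Let $\kk$ be a commutative ring with units $q,\rho$ and an element $\delta$ such that $\rho-\rho^{-1}=z(\delta-1)$, where $z=q-q^{-1}$. Write $[a]=q^{a-1}+q^{a-3}+\dots+q^{1-a}$. Let $\T(a,b)$ be the $\kk$-span of framed unoriented tangles from $a$ points to $b$ points, modulo the Kauffman relations
\[
g-g^{-1}=z(1-e),\qquad \cap\, g=\rho^{-1}\cap,\qquad \cap\,\cup=\delta .
\]
Here $g$ is the crossing and $e=\cup\,\cap$. We compose from right to left. Bending strands identifies $\T(a,b)$ with $\T(a+b,0)$ and with $\T(0,a+b)$.

The BMW algebra $W_r=\T(r,r)$ is free of rank $(2r-1)!!$, with a basis independent of $\kk$ \cite{MW}. It is generated by elements $g_i^{\pm1},e_i$ and has an involution $*$ fixing them. The ideal $J_r$ generated by the $e_i$ contains all tangles that factor through fewer than $r$ points, and $H_r=W_r/J_r$ is the Hecke algebra.

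Let $g_w$ be the positive braid of $w\in\Sym_a$, and put
\[
y_a=\sum_{w\in\Sym_a}(-q)^{-\ell(w)}g_w,\qquad
\Sigma_a=\sum_{j=0}^{a-1}(-q)^{-j}g_{a-1}g_{a-2}\cdots g_{a-j}.
\]
Then
\begin{equation}\label{coset}
y_a=(y_{a-1}\otimes1)\Sigma_a=\Sigma_a^*(y_{a-1}\otimes 1).
\end{equation}
For a partition $\la$ with column lengths $\la'_1,\la'_2,\dots$, let $y_\la=y_{\la'_1}\otimes y_{\la'_2}\otimes\cdots$.

\subsection{Murphy bases and quotient towers}
Write $\nu\rhd\la$ if $|\nu|<|\la|$, or if $|\nu|=|\la|$ and $\nu'$ strictly dominates $\la'$. A {\sf path} of length $r$ and shape $\la$ is a sequence $t=(\varnothing=t(0),\dots,t(r)=\la)$ of partitions in which each step adds or removes one box.

Let $R_0$ be the generic ground ring for the parameters $q,\rho,\delta$. Enyang and Goodman \cite{EG} constructed a Murphy cellular basis of $W_r$ over $R_0$. We use its dual version, obtained by substituting $-q^{-1}$ for $q$ and transposing partitions. This is a cellular basis $\{y_{st}\}$ for the order $\rhd$, indexed by pairs of paths of length $r$ with the same shape. The cell of $\la$ has generator $y_\la\otimes e^{\otimes l}$, where $r=|\la|+2l$.

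Suppose that certain partitions are declared permissible. A path is {\sf permissible} if all its terms are. Let $d_r$ be the number of pairs of permissible paths of length $r$ with the same shape. A partition is {\sf marginal} at level $r$ if it is not permissible, but is the shape of a path of length $r$ whose other terms are permissible. We use the following case of the quotient framework of \cite{BEG}.

\begin{thm}[{\cite[Example 1.13, Theorems 2.5 and 2.7]{BEG}}]\label{framework}
Let $S$ be an integral domain that is a quotient of a localization of $R_0$, with field of fractions $K$. Let $\Phi$ be a family of algebra homomorphisms defined on the $W_r^K$, compatible with the inclusions $W_r\subset W_{r+1}$. Assume:
\begin{enumerate}
\item[(Q1)] $\varnothing$ is permissible, and every permissible vertex of the branching graph has a permissible successor and, at positive levels, a permissible predecessor.
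\item[(Q2)] For each marginal $\mu$ at level $r=|\mu|+2l$ there is $\mathfrak b\in W_r^S\cap\ker\Phi$ with
\[
\mathfrak b-y_\mu\otimes e^{\otimes l}\in (y_\mu\otimes e^{\otimes l})W_r^K\cap (W_r^S)^{\rhd\mu}.
\]
\item[(Q3)] $\dim_K\Phi(W_r^K)=d_r$ for all $r$.
\end{enumerate}
Then the $\Phi(y_{st})$ with $s,t$ permissible form a cellular basis of $\Phi(W_r^S)$. There is a cellular basis $\{\tilde y_{st}\}$ of $W_r^S$, equivalent to $\{y_{st}\}$, with $\tilde y_{st}=y_{st}$ for $s,t$ permissible, whose remaining elements form a basis of $\ker\Phi$. The kernel is generated by the elements $\mathfrak b$ of level at most $r$.
\end{thm}

\section{The action of the BMW algebra on tensor space}\label{s2}

\subsection{The action}
Fix $N\ge2$ and put $m=\lfloor N/2\rfloor$. We treat two cases together:
\[
\begin{array}{l|l|l|l}
 &\rho&\delta&\la\text{ is permissible if}\\ \hline
\text{orthogonal}& q^{N-1}&1+[N-1]&\la'_1+\la'_2\le N\\
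\text{symplectic, }N=2m&-q^{N+1}&1-[N+1]&\la'_1\le m
\end{array}
\]
In the symplectic case we set $P_r=1$. Let $R=\ZZ[q,q^{-1}]$.

Let $V=\kk^N$ have basis $v_1,\dots,v_N$, and write $i'=N+1-i$. Put $\alpha_i=\rho^{-1}q^{2i-1}$ if $i<i'$, and $\alpha_i=1$ otherwise. There is a monoidal functor $\Phi$ on $\T$ with $1\mapsto V$, under which
\[
\cup=\sum_i\alpha_i\,v_i\otimes v_{i'},\qquad \cap(v_i\otimes v_j)=\delta_{ij'}\,\alpha_j^{-1},
\]
\begin{equation}\label{Rmatrix}
g(v_i\otimes v_j)=q^{\delta_{ij}-\delta_{ij'}}v_j\otimes v_i+z\,\delta_{i<j}\,v_i\otimes v_j
-z\,\delta_{ij'}\,\alpha_j^{-1}\sum_{k<j}\alpha_k\,v_k\otimes v_{k'} .
\end{equation}
This is the usual $R$-matrix (see \cite[\S2]{RS}), with the basis rescaled so that all entries lie in $R$. We often omit $\Phi$ when tangles act on tensors.

Give $v_i$ the weight $\ep_i$, where $\ep_1,\dots,\ep_m$ is the standard basis of $\ZZ^m$ and $\ep_{i'}=-\ep_i$. Order weights lexicographically, so that $\ep_1>\dots>\ep_N$. Tangles preserve weights, and \eqref{Rmatrix} gives
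\begin{equation}\label{tri}
g(v_i\otimes v_j)\in q^{(\ep_i,\ep_j)}v_j\otimes v_i+\sum_{k<j}v_k\otimes V .
\end{equation}
Call a tensor $x$ {\sf alternating} if $g_ix=-q^{-1}x$ and $e_ix=0$ for all $i$.

\begin{lem}\label{vanish}
Let $\kk$ be a field with $q^2\ne-1$. If $n>N$, every alternating tensor in $V^{\otimes n}$ is zero.
\end{lem}

\begin{proof}
It suffices to show that the lexicographically least word occurring in a nonzero alternating tensor $x$ is strictly increasing. By fixing all but two adjacent letters we may assume that $n=2$, and we may assume that $x$ is a weight vector.

Let $(i,j)$ be the least word. Then $j$ is the greatest second letter in $x$. By \eqref{tri}, every first letter in $gx=-q^{-1}x$ is at most $j$. Hence $i\le j$, and if $i=j$ then $x$ is a multiple of $v_i\otimes v_i$. For $i\neq i'$ this is excluded by $q\ne-q^{-1}$, and for $i=i'$ by $ex=0$.
\end{proof}

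\subsection{Generic parameters}\label{generic}
In this subsection the ground field is $\FF=\mathbb C(q^{1/2})$. In the symplectic case let $U=U_q(\mathfrak{sp}_N)$. In the orthogonal case let $U$ be the extension of $U_q(\mathfrak{so}_N)$ by an involution $\sigma$, which acts on $V$ as $-1$ if $N$ is odd and exchanges $v_m$ and $v_{m'}$ if $N$ is even. Tangles act by $U$-homomorphisms. We use the following standard facts \cite{We,LR,LZ2,BW}.

\begin{enumerate}
\item[(G1)] The tensor powers of $V$ are semisimple. Their constituents are pairwise non-isomorphic absolutely simple modules $L(\la)$, for $\la$ permissible, with $L(\varnothing)=\FF$. The module $L(\la)\otimes V$ is the sum of the $L(\mu)$ over permissible $\mu$ differing from $\la$ by one box. The algebra $\Phi(W_r)$ equals $\End_U(V^{\otimes r})$ and has dimension $d_r$.
\item[(G2)] $\Phi(J_r)$ is the sum of the matrix blocks with $|\la|<r$. For $|\la|=r$, the space $\mathsf S^\la=\Hom_U(V^{\otimes r},L(\la))$ is the simple right $H_r$-module labelled by $\la$. In particular, for $|\nu|=|\la|$ we have $\mathsf S^\nu y_\la=0$ unless $\nu\unrhd\la$, and $\mathsf S^\la y_\la$ is a line.
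\item[(G3)] $L(\la)$ has its classical character. Its greatest weight is $\bar\la=\sum_i\la_i\ep_i$, with multiplicity one. In the orthogonal case, tensoring with the line $\det=L(1^N)$ replaces $\la'_1$ by $N-\la'_1$. If $N=2m$, then $\sigma$ acts on the weight space of $\bar\la$ by $1$ when $\la'_1<m$, and by $-1$ when $\la'_1>m$.
\end{enumerate}

For $(1^a)$ permissible, the alternating tensors in $V^{\otimes a}$ form the unique copy $\Lambda^a$ of $L(1^a)$, and $\Lambda^a\subset\Lambda^{a-1}\otimes V$. Let $p_a$ be the $U$-linear projection of $V^{\otimes a}$ onto $\Lambda^a$, so that $p_ag_i=-q^{-1}p_a$. Choose a nonzero $\xi_a\in\Lambda^a$ of weight $\ep_1+\dots+\ep_a$, with $\xi_0=1$.

For permissible $\la$, let $\Lambda^\la$, $p_\la$ and $\xi_\la$ be the tensor products of these objects over the columns of $\la$. The vector $\xi_\la$ spans the greatest weight space of $\Lambda^\la$. It generates a copy of $L(\la)$, which we take as our model of $L(\la)$. Let $\pi_\la\in\mathsf S^\la$ be $p_\la$ followed by the projection of $\Lambda^\la$ onto $L(\la)$. Then $\pi_\la y_\la$ is a nonzero multiple of $\pi_\la$, so $\pi_\la$ spans $\mathsf S^\la y_\la$.

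\section{A determinant formula}\label{s3}

We continue to work over $\FF$, and all partitions and paths in this section are permissible. We write $\doteq$ for equality up to a factor $\pm q^k$ with $k\in\ZZ$.

\subsection{One column}
Define scalars $u_a$ and $s_a$ by
\[
p_a(\xi_{a-1}\otimes v_a)=u_a\xi_a,\qquad
\xi_a\in s_a\,\xi_{a-1}\otimes v_a+\sum_{j\ne a}\Lambda^{a-1}\otimes v_j .
\]
Thus $u_as_a$ is the diagonal coefficient of $p_a$ at $\xi_{a-1}\otimes v_a$. Put $c_a=[a]u_as_a$.

\begin{lem}\label{column}
If $2a\le N+1$, then $c_a\doteq1$. In the orthogonal case, if $N+2\le2a\le 2N$, then
\[
c_a\doteq\frac{1+q^{2a-N}}{1+q^{2a-N-2}} .
\]
\end{lem}

\begin{proof}
Suppose $2a\le N+1$. For $w\in\Sym_a$ let $v_w=v_{w(1)}\otimes\dots\otimes v_{w(a)}$. No two letters of such a word sum to $N+1$. So the $e_i$ kill $v_w$, and the last term of \eqref{Rmatrix} does not occur. Therefore we may take $\xi_a=\sum_w(-q)^{\ell(w)}v_w$, and likewise for $a-1$, which gives $s_a=1$. Also $p_av_w=(-q)^{\ell(w)}p_av_{\rm id}$. Applying $p_a$ to $\xi_{a-1}\otimes v_a$ and to $\xi_a$ yields
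\[
u_a=\sum_{w\in\Sym_{a-1}}q^{2\ell(w)}\Big/\sum_{w\in\Sym_a}q^{2\ell(w)}\doteq 1/[a].
\]

Now suppose $2a\ge N+2$, and put $b=a'$, so that $2b\le N$. Consider the $U$-homomorphisms
\[
\kappa=1\otimes\cap:\Lambda^a\otimes V\to\Lambda^{a-1},\qquad
\iota=(p_a\otimes1)(1\otimes\cup):\Lambda^{a-1}\to\Lambda^a\otimes V.
\]
The composite $\kappa\iota$ is a scalar $\theta$. It is the partial trace of $p_a$ against the operator $v_j\mapsto(\alpha_j/\alpha_{j'})v_j$, whose eigenvalues are $1$ together with $q^{N-2},q^{N-4},\dots,q^{2-N}$. By (G3) and the $q$-binomial theorem, the tensor power of this operator has trace
\[
\tau_a=\qb{N-1}{a}+\qb{N-1}{a-1}=\qb Na\frac{[N-a]+[a]}{[N]}
\]
on $\Lambda^a$. Taking the remaining traces gives $\theta\tau_{a-1}=\tau_a$. Since
\[
z([N-a]+[a])=q^{-a}(q^N-1)(1+q^{2a-N}),
\]
we obtain
\[
\theta\doteq\frac{[b]}{[a]}\cdot\frac{1+q^{2a-N}}{1+q^{2a-N-2}} .
\]

The map $\theta^{-1}\iota\kappa$ projects $\Lambda^a\otimes V$ onto its summand isomorphic to $\Lambda^{a-1}$. We compute its diagonal coefficient at $\xi_a\otimes v_b$ in two ways. First, $\kappa(\xi_a\otimes v_b)\doteq s_a\xi_{a-1}$, and the component of $\iota(\xi_{a-1})$ in $\Lambda^a\otimes v_b$ is $\alpha_au_a\,\xi_a\otimes v_b$. So the coefficient is $\doteq u_as_a/\theta$.

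Second, $\Lambda^a\cong\det\otimes\Lambda^{b-1}$ and $\Lambda^{a-1}\cong\det\otimes\Lambda^b$. The first isomorphism matches the line of $\xi_a$ with that of $\xi_{b-1}$, and turns our projection into $1\otimes p_b$. So the coefficient is $u_bs_b\doteq1/[b]$. Hence $c_a\doteq\theta[a]/[b]$.
\end{proof}

\subsection{Tangles attached to paths}
Suppose that $\mu$ is obtained from $\la$ by adding or removing a box in row $a$. Let $l$ and $n$ be the numbers of boxes in the columns strictly to the left and strictly to the right of this box. Let $\beta=1\otimes g_1g_2\cdots g_n\in W_{|\la|+1}$, the braid that moves the last strand $n$ places to the left. Define $D_{\la\mu}\in\T(|\la|+1,|\mu|)$ by
\[
D_{\la\mu}=\begin{cases}\beta&\text{if the box is added},\\
(1_{l+a-1}\otimes\cap\otimes1_n)(1_l\otimes\Sigma_a\otimes1_{n+1})\,\beta&\text{if the box is removed}.\end{cases}
\]
Let $\gamma_{\la\mu}:L(\la)\otimes V\to L(\mu)$ be the restriction of $\pi_\mu D_{\la\mu}$.

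\begin{lem}\label{step}
\begin{enumerate}
\item If the box is added, $\gamma_{\la\mu}(\xi_\la\otimes v_a)\doteq u_a\xi_\mu$. If it is removed, $\gamma_{\la\mu}(\xi_\la\otimes v_{a'})\doteq[a]s_a\xi_\mu$. In particular $\gamma_{\la\mu}\ne0$.
\item There are $U$-homomorphisms $f_\nu:V^{\otimes|\la|}\to L(\nu)$ such that
\[
\pi_\mu D_{\la\mu}=\gamma_{\la\mu}(\pi_\la\otimes1)+\sum_{\nu\rhd\la}\gamma_{\nu\mu}(f_\nu\otimes1),
\]
where $\nu$ runs over partitions differing from $\mu$ by one box.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $j=a$ or $j=a'$ as appropriate, and let $\xi$ be the factor of $\xi_\la$ in the last $n$ places. By \eqref{tri}, $g_1\cdots g_n(\xi\otimes v_j)$ is a power of $q$ times $v_j\otimes\xi$, plus terms $v_k\otimes x$ in which the weight of $x$ differs from that of $\xi$. The weight space of $\bar\mu$ in $\Lambda^\mu$ is spanned by $\xi_\mu$, which ends in $\xi$. So these extra terms contribute nothing after $p_\mu$ is applied.

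What remains takes place in one column. For an addition it is $p_a(\xi_{a-1}\otimes v_a)=u_a\xi_a$. For a removal we use $\Sigma_a\xi_a\doteq[a]\xi_a$ and $(1\otimes\cap)(\xi_a\otimes v_{a'})\doteq s_a\xi_{a-1}$. The scalars are nonzero by Lemma \ref{column}.

(2) By \eqref{coset} and naturality of the braiding, $y_\mu D_{\la\mu}=D'(y_\la\otimes1)$ for some morphism $D'$. Since $\pi_\mu y_\mu$ is a nonzero multiple of $\pi_\mu$, the map $\pi_\mu D_{\la\mu}$ is also a left multiple of $y_\la\otimes1$. By (G1) and part (1),
\[
\Hom_U(V^{\otimes|\la|}\otimes V,L(\mu))=\bigoplus_\nu\gamma_{\nu\mu}\big(\Hom_U(V^{\otimes|\la|},L(\nu))\otimes1\big)
\]
as right $W_{|\la|}$-modules. Hence the component $f_\nu$ of $\pi_\mu D_{\la\mu}$ lies in $\mathsf S^\nu y_\la$ when $|\nu|=|\la|$. By (G2), only $\nu\unrhd\la$ occur, and $f_\la$ is a multiple of $\pi_\la$. Restriction to $L(\la)\otimes V$ shows that $f_\la=\pi_\la$.
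\end{proof}

For a path $t$ ending with the step $\la\to\mu$, let $t^-$ be $t$ without its last step. Define recursively
\[
D_t=D_{\la\mu}(D_{t^-}\otimes1),\qquad \gamma_t=\gamma_{\la\mu}(\gamma_{t^-}\otimes1),
\]
starting from the identity. The tangle combination $D_t$ is defined over $R$. By (G1), the $\gamma_t$ of length $k$ and shape $\mu$ form a basis of $\Hom_U(V^{\otimes k},L(\mu))$. Write $s\succ t$ if $s(i)\rhd t(i)$ at the last index $i$ where the two paths differ. Lemma \ref{step}(2) and induction give
\begin{equation}\label{unitri}
\pi_\mu D_t\in\gamma_t+\sum_{s\succ t}\FF\gamma_s .
\end{equation}

\subsection{Test words and the determinant}
A path is {\sf closed} if its shape is $\varnothing$. There are $d_r$ closed paths of length $2r$. The {\sf word} $w(t)$ of a path has $k$-th letter $a$ if the $k$-th step adds a box in row $a$, and $a'$ if it removes a box from row $a$. We identify words with basis tensors. The first $k$ letters of $w(t)$ have total weight $\overline{t(k)}$. For $t$ closed, Lemma \ref{step}(1) gives
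\begin{equation}\label{diag}
\gamma_t(w(t))\doteq\prod_a c_a^{\,n_a(t)},
\end{equation}
where $n_a(t)$ is the number of steps of $t$ that add a box in row $a$.

Call two closed paths equivalent if they have the same word. Distinct partitions have the same weight $\bar\la$ only in the orthogonal case, and then they differ by replacing $\la'_1$ with $N-\la'_1$. For odd $N$ this changes the parity of $|\la|$. So in the symplectic case and for odd $N$, each class consists of a single path $t$, and we take $w(t)$ as its {\sf test word}.

Consider the orthogonal case with $N=2m$. The indices $k$ with $t(k)'_1=m$ form maximal intervals $I_1<\dots<I_h$, which depend only on the class of $t$. If $h=0$, the class is a single path, with test word $w(t)$.

Suppose $h\ge1$. To each of the $h+1$ complementary intervals attach the sign $+1$ if the first column is shorter than $m$ there, and $-1$ if it is longer. This gives signs $\eta_0,\dots,\eta_h$ with $\eta_0=\eta_h=1$. Every choice of $\eta_1,\dots,\eta_{h-1}$ occurs for exactly one path in the class. Let the $j$-th {\sf segment} of $w(t)$ consist of the letters of those steps that start or end in $I_j$. The test words of the class are the $2^{h-1}$ words obtained from $w(t)$ by applying $\sigma$ to a subset of the segments numbered $2,\dots,h$.

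In every case there are $d_r$ test words of length $2r$. Put $\phi_0=1$, and note that $\phi_1=1$.

\begin{thm}\label{det}
Let $G_r$ be the matrix $(\Phi(D_t)(w))$ over $R$, where $t$ runs over the closed paths and $w$ over the test words of length $2r$. In the symplectic case $\det G_r\doteq1$. In the orthogonal case
\[
\det G_r\doteq\prod_{N/2+1\le a\le\min(r,N)}\left(\frac{\phi_{2a-N}}{\phi_{2a-N-2}}\right)^{n_a},
\qquad n_a=\sum_t n_a(t).
\]
\end{thm}

\begin{proof}
By \eqref{unitri} we may replace $\Phi(D_t)$ by $\gamma_t$. Let $w$ be a test word of the class of $s$. Its first $k$ letters have weight $\overline{s(k)}$, or possibly $\sigma\overline{s(k)}$ in the even orthogonal case. If $\gamma_t(w)\ne0$, this is a weight of $L(t(k))$. The weights of that module are stable under $\sigma$, so $\overline{s(k)}\le\overline{t(k)}$ for every $k$. The matrix is therefore block triangular, with one diagonal block for each class.

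Note that $n_a=0$ for $a>r$. In the symplectic case and for odd $N$ the blocks have size one, and the result follows from \eqref{diag} and Lemma \ref{column}.

In the remaining case $N=2m$, consider a class with $h\ge2$. The factors of $\gamma_t$ belonging to the $j$-th segment compose to a $U$-homomorphism $\Gamma:L(\la)\otimes V^{\otimes k}\to L(\mu)$. By (G3), $\sigma\xi_\la=\eta_{j-1}\xi_\la$ and $\sigma\xi_\mu=\eta_j\xi_\mu$. If $x$ is the segment, then $\Gamma(\xi_\la\otimes x)$ is a multiple of $\xi_\mu$, and so
\[
\Gamma(\xi_\la\otimes\sigma x)=\eta_{j-1}\eta_j\,\Gamma(\xi_\la\otimes x).
\]
As $t$ runs over the class, $(\eta_{j-1}\eta_j)_{2\le j\le h}$ runs over all sequences of signs. Hence the block is the product of the diagonal matrix with entries $\gamma_t(w(t))$ and the matrix
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes(h-1)}$.
The latter has determinant $\pm2^{(h-1)2^{h-2}}$.

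On the other hand, $n_{m+1}(t)$ is the number of $j$ with $\eta_j=-1$, and its sum over the class is $(h-1)2^{h-2}$. Since $c_{m+1}\doteq\phi_2/2$, the powers of $2$ cancel. Classes with $h\le1$ have size one and $n_{m+1}(t)=0$. The formula follows.
\end{proof}

\begin{eg}
In the orthogonal case with $N=r=2$, the closed paths have middle terms $(2)$, $\varnothing$, $(1,1)$, and the test words are $1122$, $1212$, $1221$. Direct evaluation gives
\[
G_2=\begin{pmatrix}1&1&0\\0&1&1\\0&1&-q^{-2}\end{pmatrix},\qquad \det G_2=-q^{-2}\phi_2 .
\]
\end{eg}

For $t$ closed of length $2r$, let $\widehat D_t\in W_r$ be obtained by bending the last $r$ strands of $D_t$. It factors through $|t(r)|$ points.

\begin{cor}\label{summand}
Over $R[P_r^{-1}]$, the $\Phi(\widehat D_t)$ form a basis of $\Phi(W_r)$, and this is a direct summand of $\End(V^{\otimes r})$. Consequently the image and the kernel of $\Phi$ on $W_r$ commute with base change to any $R[P_r^{-1}]$-algebra.
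\end{cor}

\begin{proof}
Regard endomorphisms as functionals on $V^{\otimes2r}$. The matrix $G_r$ is invertible over $R[P_r^{-1}]$. By (G1), the $\Phi(D_t)$ form a basis of the image over $\FF$. If a functional in their $\FF$-span takes values in $R[P_r^{-1}]$ on the test words, then its coefficients lie in that ring. So the $\Phi(D_t)$ form a basis of the image over $R[P_r^{-1}]$, and evaluation on the test words splits its inclusion.
\end{proof}

\section{The BMW algebra on orthogonal and symplectic tensor space}\label{s4}

\subsection{Diagrammatic minors}
Let $S=R[P_N^{-1}]$. Let $n$ be the least size of a partition that is not permissible. In the orthogonal case $n=N+1$, and the non-permissible partitions of $n$ are those with at most two columns. In the symplectic case $n=m+1$, and the only one is $(1^n)$.

\begin{prop}\label{minors}
Over any $S$-algebra, $J_n\cap\ker\Phi=0$. For each non-permissible $\nu\vdash n$ there is a unique $\dd_\nu\in W_n$ with
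\[
\Phi(\dd_\nu)=0,\qquad \dd_\nu\equiv y_\nu\pmod{J_n}.
\]
\end{prop}

\begin{proof}
Let $\mathcal D$ be the set of $\widehat D_t$ for permissible closed paths $t$ of length $2n$ with $|t(n)|<n$. Then $\mathcal D\subset J_n$. Every path of length $n$ whose shape has size less than $n$ is permissible. So $\mathcal D$ has $(2n-1)!!-n!$ elements, which is the rank of $J_n$. By Corollary \ref{summand}, $\mathcal D$ is a basis of $J_n^\FF$. Moreover, if $x\in J_n^\FF$ and $\Phi(x)$ has entries in $S$, then $x$ lies in the $S$-span of $\mathcal D$.

In particular $\mathcal D$ is a basis of $J_n^S$. Its image under $\Phi$ stays linearly independent after base change, which proves the first assertion and the uniqueness.

If $\la\vdash n$ and $\la\unrhd\nu$, then $\la$ is not permissible. So (G2) gives $\Phi(y_\nu)=\Phi(x)$ for some $x\in J_n^\FF$. By the first paragraph $x\in J_n^S$, and we take $\dd_\nu=y_\nu-x$.
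\end{proof}

The coefficients of $x$ are obtained by applying $G_n^{-1}$ to the values of $y_\nu$ on the test words. If $\nu$ has columns of lengths $a\geq b\ge0$, we also write $\dd_{a,b}$ for $\dd_\nu$. By uniqueness, these elements specialize at $q=1$ to the diagrammatic minors of \cite{BEG} in the orthogonal case, and to the diagrammatic Pfaffian in the symplectic case.

An element of $\ker\Phi\subset W_n$ is determined by its image in $H_n$. Hence $g_i\dd_\nu=-q^{-1}\dd_\nu$ whenever $i$ and $i+1$ label strands in the same column of $\nu$. It follows that
\begin{equation}\label{absorb}
y_\nu\dd_\nu=c\,\dd_\nu\qquad\text{for some nonzero }c\in R.
\end{equation}

\subsection{Murphy basis over a commutative ring}

\begin{thm}\label{main}
Let $\kk$ be a commutative ring in which $q$ and $P_r$ are units, and let $\Phi:W_r\to\End_\kk(V^{\otimes r})$ be the orthogonal or symplectic action.
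\begin{enumerate}
\item The image of $\Phi$ is a direct summand of $\End_\kk(V^{\otimes r})$. It is a cellular algebra for the order $\rhd$, with cellular basis $\{\Phi(y_{st})\mid s,t\text{ permissible}\}$.
\item If $r<n$, then $\ker\Phi=0$. If $r\ge n$, then $\ker\Phi$ has basis
\[
\{\tilde y_{st}\mid s\text{ or }t\text{ is not permissible}\},
\]
where $\{\tilde y_{st}\}$ is a cellular basis of $W_r$ defined over $S$ and equivalent to $\{y_{st}\}$.
\item For $r\ge n$, the ideal $\ker\Phi$ is generated by the minors $\dd_{a,b}$ with $a+b=N+1$ in the orthogonal case, and by $\dd_{m+1,0}$ in the symplectic case.
\end{enumerate}
\end{thm}

\begin{proof}
If $r<n$, all paths are permissible and $d_r$ is the rank of $W_r$, so Corollary \ref{summand} proves everything. Let $r\ge n$. Then $P_r=P_N$, and by Corollary \ref{summand} it suffices to treat $\kk=S$. We apply Theorem \ref{framework}. Axiom (Q1) is clear, and (Q3) is part of (G1).

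Let $\mu$ be marginal at level $|\mu|+2l$. Its first two columns in the orthogonal case, or its first column in the symplectic case, form a non-permissible partition $\nu$ of $n$. Write $y_\mu=y_\nu\otimes y'$, and put
\[
\mathfrak b=\dd_\nu\otimes y'\otimes e^{\otimes l}\in\ker\Phi .
\]
By \eqref{absorb}, $\mathfrak b-y_\mu\otimes e^{\otimes l}$ is a right multiple of $y_\mu\otimes e^{\otimes l}$ over $\mathbb Q(q)$. Since $\dd_\nu-y_\nu\in J_n^S$, this difference also lies in the ideal generated over $S$ by $1\otimes e^{\otimes(l+1)}$. That element is the cell generator for the one-row partition of $|\mu|-2$, so it lies in $W^{\rhd\mu}$. This proves (Q2). Finally, each $\mathfrak b$ lies in the ideal generated by the corresponding $\dd_\nu$.
\end{proof}

\subsection{Exceptional parameters}
The condition on $P_r$ is needed because, at its zeros, the orthogonal BMW algebra is also a symplectic one.

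\begin{thm}\label{converse}
In the orthogonal case, let $\kk$ be a field in which $P_r=0$. Then $\dim\Phi(W_r)<d_r$. In particular, the $\Phi(y_{st})$ with $s,t$ permissible are linearly dependent. If $q^2=-1$, then $N$ is even and $\Phi$ coincides with the symplectic action on $\kk^N$, so its image and kernel are given by the symplectic case of Theorem \ref{main}.
\end{thm}

\begin{proof}
Let $a$ be least with $P_a=0$, and put $j=2a-N$. Then $a\le\min(r,N)$, $j\ge2$ and $\phi_j=0$. Let $\Phi^\circ$ be the symplectic action in dimension $2a-2$, with parameters $\rho^\circ$ and $\delta^\circ$. In $R$ we have
\[
\rho-\rho^\circ=q^{N-1}(1+q^j),\qquad
\delta-\delta^\circ=q^{2-N-j}\,\frac{(1+q^j)(q^{2N-2+j}-1)}{q^2-1}.
\]
Both are divisible by $\phi_j$, whether $j$ is even or odd. So over $\kk$ the functors $\Phi$ and $\Phi^\circ$ are defined on the same tangle category.

By Theorem \ref{main}, $\Phi^\circ$ is injective on $\T(0,2a-2)$, and its kernel on $\T(0,2a)$ is a line. This line is spanned by the element $\mathfrak p$ obtained by bending the inputs of the symplectic $\dd_{a,0}$ to the right of its outputs. Every cap kills $\mathfrak p$, and every $g_i$ acts on it by a scalar. The braid relations force these scalars to be equal, and $g_1\mathfrak p=-q^{-1}\mathfrak p$. Thus $\Phi(\mathfrak p)\in V^{\otimes2a}$ is alternating. Since $2a>N$, Lemma \ref{vanish} gives $\Phi(\mathfrak p)=0$ if $q^2\neq-1$.

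Suppose $q^2=-1$. Then $\phi_i\in\{1,-q\}$ for odd $i$, while $\phi_2=0$. So $N$ is even and $a=m+1$. The formulas for the action involve only $N$, $q$ and $\rho$. Hence $\Phi=\Phi^\circ$, and again $\Phi(\mathfrak p)=0$.

In both cases $\dim\Phi(W_a)<(2a-1)!!=d_a$. To pass to $r$, use zigzags to choose tangles $f\in\T(2a,2r)$ and $f'\in\T(2r,2a)$ with $f'f=1$. The idempotent $ff'$ splits the map $\Phi$ on $\T(0,2r)$, over $R$, as the direct sum of the map $\Phi$ on $\T(0,2a)$ and another map of finitely generated projective modules. On specializing to $\kk$, the rank of the first summand drops and the rank of the second cannot increase.
\end{proof}

For example, Theorem \ref{converse} applies over $\mathbb C$ when $N=r=3$ and $q=e^{\pi i/3}$.

\subsection{The first fundamental theorem}
Let $N\ge3$, and let $U_\kk$ be Lusztig's divided power form of $U_q(\mathfrak{so}_N)$ over a field $\kk$. If $N$ is odd, assume that $\kk$ contains $q^{1/2}$ and that $q\ne-1$. These assumptions ensure that the Weyl module of highest weight $\ep_1$ is self-dual. It is then our $V$, and tangles act by module homomorphisms. Let $C_r\supseteq\Phi(W_r)$ be the centralizer of $U_\kk$ and $\sigma$ on $V^{\otimes r}$.

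\begin{cor}\label{fft}
We have $\dim C_r=d_r$. Hence $\Phi(W_r)=C_r$ if and only if $P_r\ne0$ in $\kk$.
\end{cor}

\begin{proof}
A centralizer can only grow under specialization, so $\dim C_r\ge d_r$. For the reverse inequality it suffices to show that an invariant functional on $V^{\otimes2r}$ is determined by its values on the test words.

Let $M$ be a finite dimensional $U_\kk$-module generated by a highest weight vector $x$ of weight $\omega$. Let $M_i\subset M\otimes V$ be generated by $x\otimes v_1,\dots,x\otimes v_i$. Then $M_N=M\otimes V$, and $x\otimes v_i$ is a highest weight vector or zero modulo $M_{i-1}$. So $M_i=M_{i-1}$ if $\omega+\ep_i$ is not dominant. The same holds if $N$ is odd, $i=m+1$ and $\omega_m=0$. Indeed, the last lowering operator then kills $x$ and takes $x\otimes v_m$ to a nonzero multiple of $x\otimes v_{m+1}$.

By induction, $V^{\otimes 2r}$ is generated by the words that avoid these two situations at every step. An invariant functional vanishes on words of nonzero weight. For odd $N$, the generating words of weight zero are the words of the closed permissible paths. For even $N$, the sign of the last coordinate of the partial weight is constant on each interval where that coordinate is nonzero. So the generating words of weight zero are the test words and their images under $\sigma$. This proves $\dim C_r=d_r$. Now apply Theorems \ref{main} and \ref{converse}.
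\end{proof}

\section{Generators of the kernel}\label{s5}

In this section we are in the orthogonal case, $\kk$ is a field with $P_N\ne0$, and $n=N+1$. By Theorem \ref{main}, every kernel is generated by the kernel $\mathcal K$ in $W_n$. By Proposition \ref{minors}, the quotient map to $H=H_n$ identifies the bimodule $\mathcal K$ with the ideal
\[
I=\sum_{a+b=n}H(y_a\otimes y_b)H .
\]

We study $I$ by means of quantum $\mathrm{SL}_2$, for which we refer to \cite{Do}. Put $M_b=(y_{n-b}\otimes y_b)H$ and $M=\bigoplus_{b=0}^nM_b$. After twisting by the automorphism $g_i\mapsto-g_i^{-1}$ of $H$, this is the $n$-th tensor power of the natural module of quantum $\mathrm{SL}_2$, and $M_b$ is its weight space of weight $n-2b$. The algebra $A=H/\Ann M$ is the full algebra of $\mathrm{SL}_2$-endomorphisms of $M$ \cite{DPS}. With respect to the symmetrizing trace of $H$, the orthogonal complement of a two-sided ideal is its annihilator. Therefore
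\begin{equation}\label{perp}
\big(H(y_{n-b}\otimes y_b)H\big)^\perp=\Ann M_b,\qquad I=(\Ann M)^\perp\cong A^* .
\end{equation}

The module $M$ is a self-dual tilting module. It contains the indecomposable tilting module $T(l)$, and hence the Weyl module $\Delta(l)$, for each $l\le n$ with $l\equiv n \bmod 2$. The latter has a basis $x_0,\dots,x_l$, where $x_i$ has weight $l-2i$ and
\[
F^{(j)}x_i=\qb{i+j}{j}x_{i+j},\qquad E^{(j)}x_i=\qb{l-i+j}{j}x_{i-j}.
\]
Let $c\le\infty$ be the least positive integer with $[c]=0$, and let $p$ be the characteristic of $\kk$. The $q$-Lucas theorem says that
\[
\qb{a_1c+a_0}{b_1c+b_0}=\pm\binom{a_1}{b_1}\qb{a_0}{b_0}\qquad(0\le a_0,b_0<c).
\]
The following fact is well known.

\begin{lem}\label{socle}
There is an index $k$ such that every nonzero submodule of $\Delta(l)$ contains $x_k$.
\end{lem}

\begin{proof}
If $l<c$, take $k=l$. Otherwise let $Q$ be the largest of $c,cp,cp^2,\dots$ not exceeding $l+1$, and put $k=Q\lfloor(l+1)/Q\rfloor-1$. In both cases $l/2\le k\le l$, and $\qb ki\ne0$ for $0\le i\le k$. The weights of a submodule are symmetric about zero. So a nonzero submodule contains some $x_i$ with $i\le l/2$, and it then contains $F^{(k-i)}x_i=\qb ki x_k$.
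\end{proof}

\begin{thm}\label{generators}
\begin{enumerate}
\item There is an element of $W_{N+1}$ that generates the ideal $\ker\Phi\subset W_r$ for every $r\ge N+1$.
\item The middle minor $\dd_{\lceil n/2\rceil,\lfloor n/2\rfloor}$ has this property if and only if $[1][2]\cdots[\lfloor n/2\rfloor]\ne0$ in $\kk$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We show that the socle of the bimodule $A$ is multiplicity free. Then $A^*$ has a multiplicity free head, so it is cyclic by Nakayama's lemma, and \eqref{perp} completes the proof.

The simple bimodules correspond to pairs of isomorphism classes of summands $T(l')$, $T(l)$ of $M$. The multiplicity in the socle is the dimension of the space of maps $f:T(l')\to T(l)$ that are annihilated on both sides by the radical of $A$. The quotient $T(l)/\Delta(l)$ embeds in a sum of tilting modules $T(l'')$ with $l''<l$ of the same parity, and each of these embeds in $M$. The resulting maps $T(l)\to M$ are not injective, so they lie in the radical. Hence $f$ has image in $\Delta(l)$. Dually, $f$ factors through the dual Weyl module $\nabla(l')$.

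By Lemma \ref{socle}, every nonzero map $\nabla(l')\to\Delta(l)$ is nonzero on the weight space of weight $l-2k$. This space has dimension at most one in both modules. So the multiplicity is at most one.

(2) Call $n-2\lfloor n/2\rfloor\in\{0,1\}$ the middle weight. By \eqref{perp}, the middle minor generates $\mathcal K$ if and only if $A$ acts faithfully on the middle weight space of $M$. Simple modules and $M$ are self-dual, so every simple submodule of $M$ is the image of an endomorphism. Thus the condition says that the middle weight occurs in every nonzero submodule of $M$.

Suppose $c>\lfloor n/2\rfloor$. In each Weyl factor of $M$ we have $Fx_i=[i+1]x_{i+1}\ne0$ whenever $x_i$ has weight at least $2$. So $F$ is injective on the weight spaces of $M$ of weight at least $2$, and the condition holds.

Suppose $c\le\lfloor n/2\rfloor$, and choose $l\in\{2c,2c+1\}$ with $l\equiv n\bmod 2$. If $c=2$, then $\phi_2=0$, so $N$ is odd and $l=2c$. In all cases the $q$-Lucas theorem therefore gives
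\[
\qb{l}{c-1}=0,\qquad \qb cj=0\quad(0<j<c).
\]
The middle weight space of the submodule of $\Delta(l)$ generated by $x_{c-1}$ is spanned by the vectors
\[
F^{(j)}E^{(j-1)}x_{c-1}=\qb cj\qb{l-c+j}{j-1}x_c\qquad(1\le j\le c).
\]
These all vanish, so the condition fails.
\end{proof}

For $q=1$ and odd characteristic $p$ we always have $P_N\ne0$, and the condition in (2) becomes $p>(N+1)/2$. The first case in which it fails can be checked by hand. Doty and Nyman \cite{DN} observed the analogous behaviour of annihilators of permutation modules in characteristic two.

\begin{eg}\label{PGL}
Let $q=1$, $N=5$ and $p=3$. If $\dd_{4,2}$ lay in the ideal of the Brauer algebra $W_6$ generated by $\dd_{3,3}$, we could pass to $\kk\Sym_6$ and twist by the sign. The sum $X_{4,2}$ of the elements of $\Sym_4\times\Sym_2$ would then lie in the ideal generated by the corresponding sum $X_{3,3}$.

Let $u$ be the sum of the elements of the sharply $3$-transitive subgroup $\mathrm{PGL}_2(5)\subset\Sym_6$, and let $X$ be the sum of all elements of $\Sym_6$. In this subgroup a $3$-subset has stabilizer of order $6$, and a $2$-subset has stabilizer of order $8$. Hence
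\[
X_{3,3}\,w\,u=6X=0\quad\text{for all }w\in\Sym_6,\qquad X_{4,2}\,u=8X\ne0 .
\]
So $\dd_{3,3}$ does not generate the kernel.
\end{eg}

\section{The Brauer algebra in characteristic two}\label{s6}

Let $V$ be an $N$-dimensional space over a field $\kk$ with a nondegenerate symmetric bilinear form. The Brauer algebra $B_r(\kk;N)$ acts on $V^{\otimes r}$. In characteristic two the form may be alternating, and the symplectic theorem then applies. This is what happens to the form of Section \ref{s2} when $N$ is even and $q=1$. We treat all the remaining forms.

Let $\{\tilde y_{st}\}$ now denote the modified Murphy basis of $B_r(\ZZ;N)$ from \cite[Theorem 8.12]{BEG}. That theorem says that its elements with $s$ or $t$ not permissible form a basis of the integral kernel, that the others map to a cellular basis of the integral image, and that the kernel is generated by the minors $\dd_{a,b}$ with $a+b=N+1$.

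\begin{thm}\label{chartwo}
If the form is not alternating, these three statements hold over $\kk$, in every characteristic. Moreover the kernel is a principal ideal.
\end{thm}

\begin{proof}
The three statements are unaffected by field extension, so in proving them we may assume that $\kk$ is algebraically closed. Then $V$ has an orthonormal basis $v_1,\dots,v_N$, and the action is the reduction of the action on $(\ZZ^N)^{\otimes r}$ defined by the dot product. The integral kernel therefore acts as zero. It remains to show that the image has dimension at least $d_r$.

For this we use the products of minors of De Concini and Procesi \cite{DP}. Identify the image with the span of the functionals $\prod(x_i,x_j)$ on $V^{\otimes2r}$ given by perfect matchings. By classical invariant theory over $\mathbb C$, the number $d_r$ counts the standard tableaux with $2r$ boxes and at most $N$ rows, all of even length. The columns $C_1,C_2,\dots$ of such a tableau $T$ come in pairs of equal length, and
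\[
f_T=\prod_k\det\big((x_i,x_j)\big)_{i\in C_{2k-1},\,j\in C_{2k}}
\]
lies in the image. It vanishes on a word unless the letters in each column are distinct. The least word with this property has as its $i$-th letter the row of $i$ in $T$, and $f_T$ takes the value $1$ on it. These words are distinct for distinct $T$, so the $f_T$ are linearly independent.

For the last assertion, return to the original field. At $r=N+1$, every non-permissible path has shape of size $N+1$. The basis of the kernel therefore shows that the kernel meets $J_{N+1}$ trivially. The proof of Theorem \ref{generators}(1) now applies unchanged.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BW} E. Bodish and H. Wu, \emph{Webs for the quantum orthogonal group}, arXiv:2309.03623.
\bibitem{BEG} C. Bowman, J. Enyang and F. M. Goodman, \emph{The cellular second fundamental theorem of invariant theory for classical groups}, arXiv:1610.09009.
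\bibitem{BEG2} C. Bowman, J. Enyang and F. M. Goodman, \emph{Diagram algebras, dominance triangularity and skew cell modules}, J. Aust. Math. Soc. 104 (2018).
\bibitem{CEKO} K. Coulembier, P. Etingof, A. Kleshchev and V. Ostrik, \emph{Super invariant theory in positive characteristic}, arXiv:2211.11933.
\bibitem{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).
\bibitem{DHS} R. Dipper, J. Hu and F. Stoll, \emph{Symmetrizers and antisymmetrizers for the BMW algebra}, arXiv:1109.0342.
\bibitem{Do} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, 1998.
\bibitem{DN} S. Doty and K. Nyman, \emph{Annihilators of permutation modules}, arXiv:0711.3219.
\bibitem{DPS} J. Du, B. Parshall and L. Scott, \emph{Quantum Weyl reciprocity and tilting modules}, Comm. Math. Phys. 195 (1998).
\bibitem{El} B. Elias, \emph{Light ladders and clasp conjectures}, arXiv:1510.06840.
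\bibitem{EG} J. Enyang and F. M. Goodman, \emph{Cellular bases for algebras with a Jones basic construction}, Algebr. Represent. Theory 20 (2017).
\bibitem{Hu} J. Hu, \emph{BMW algebra, quantized coordinate algebra and type $C$ Schur--Weyl duality}, arXiv:0708.3009.
\bibitem{HX1} J. Hu and Z. Xiao, \emph{On tensor spaces for Birman--Murakami--Wenzl algebras}, J. Algebra 324 (2010).
\bibitem{HX2} J. Hu and Z. Xiao, \emph{On a theorem of Lehrer and Zhang}, arXiv:1105.5287.
\bibitem{LR} R. Leduc and A. Ram, \emph{A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras}, Adv. Math. 125 (1997).
\bibitem{LZ1} G. I. Lehrer and R. B. Zhang, \emph{The second fundamental theorem of invariant theory for the orthogonal group}, Ann. of Math. 176 (2012).
\bibitem{LZ2} G. I. Lehrer and R. B. Zhang, \emph{The Brauer category and invariant theory}, J. Eur. Math. Soc. 17 (2015), 2311--2351.
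\bibitem{MW} H. R. Morton and A. J. Wassermann, \emph{A basis for the Birman--Wenzl algebra}, arXiv:1012.3116.
\bibitem{RS} H. Rui and L. Song, \emph{Decomposition matrices of Birman--Murakami--Wenzl algebras}, arXiv:1411.3067.
\bibitem{We} H. Wenzl, \emph{Quantum groups and subfactors of type $B$, $C$, and $D$}, Comm. Math. Phys. 133 (1990).
\bibitem{Wb} B. W. Westbury, \emph{Invariant tensors and cellular categories}, J. Algebra 321 (2009).
\bibitem{osp} \emph{Tensor products, invariants, and centralizers for restricted $\mathfrak{osp}(1|2)$}, arXiv:2612.17755.
\end{thebibliography}

\end{document}
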